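\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathrm{d}}

\title{Hitting probabilities via an independent translation,\\
with applications to systems of stochastic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Dalang and Sanz-Sol\'e on hitting
probabilities for linear systems of stochastic wave equations in spatial
dimension $k\ge1$. On a compact set of positive times, the solution is the sum
of a single Gaussian vector and an independent random field. A hitting
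probability is therefore the expected Gaussian measure of a difference set.
Plancherel's theorem bounds it from below by Bessel--Riesz capacity, and a
covering bounds it from above by Hausdorff measure. No joint density or
conditional variance has to be estimated.
\end{abstract}

\section{Introduction}

Hitting probabilities for systems of stochastic partial differential equations
have been studied since the work of Mueller and Tribe \cite{MT} on the random
string. Wave and heat equations in one spatial dimension were treated in
\cite{DN} and \cite{DKN}, respectively. Dalang and Sanz-Sol\'e \cite{DS10}
obtained upper and lower bounds for linear wave equations in all spatial
dimensions, and turned to nonlinear equations in \cite{DS15}. General criteria
for Gaussian random fields can be found in \cite{BLX,X,HS}.

The aim of this paper is to give a simpler proof of the main result of
\cite{DS10}, namely Theorems 4.4 and 4.5 of that paper. It concerns the
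$\R^d$-valued solution $u$ of
\begin{equation}\label{spde}
\frac{\partial^2u}{\partial t^2}-\Delta u=\sigma\dot F
\quad\text{on }]0,T]\times\R^k,
\qquad u(0,\cdot)=\frac{\partial u}{\partial t}(0,\cdot)=0 .
\end{equation}
The $d\times d$ matrix $\sigma$ is invertible. The $d$ components of the
Gaussian noise $\dot F$ are independent and white in time, with spatial
spectral measure
\[
\mu(\dd\xi)=\|\xi\|^{\beta-k}\,\dd\xi,\qquad \beta\in\,]0,2\wedge k[ .
\]
The solution is understood in the sense of \cite{D}. Thus
$u=\sigma(X_1,\dots,X_d)$, where the $X_i$ are independent copies of a centered
Gaussian field $X$ with covariance
\begin{equation}\label{cov}
E\big(X(t,x)X(s,y)\big)=\int_0^T\dd r\int_{\R^k}\mu(\dd\xi)\,
f_{t,x}\overline{f_{s,y}},
\qquad
f_{t,x}(r,\xi)=e^{i\xi\cdot x}\,\frac{\sin((t-r)^+\|\xi\|)}{\|\xi\|}.
\end{equation}
This description is all that we use about $u$. Let $t_0>0$, and let
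$I\subset[t_0,T]$ and $J\subset\R^k$ be compact sets of positive Lebesgue
measure. The result states that
\begin{equation}\label{main}
c\,\Capa_{d-2(k+1)/(2-\beta)}(A)\le P\{u(I\times J)\cap A\ne\emptyset\}
\le C\,\mathcal H_{d-2(k+1)/(2-\beta)}(A),
\end{equation}
for Borel sets $A\subset[-N,N]^d$ on the left and $A\subset\R^d$ on the right.
There are analogous bounds at a fixed time and at a fixed spatial position.

In \cite{DS10}, the lower bound comes from the second moment method, applied to
smoothed occupation measures. This requires a bound on the joint density of
$(u(t,x),u(s,y))$, and hence a study of variances and correlations, in addition
to that of the canonical metric. The upper bound uses a Gaussian regression on
each small box. As observed in \cite{DS10}, one may instead estimate the
canonical metric and the two-point conditional variance, and then appeal to
\cite{BLX} or \cite{X}. The second moment and regression arguments are then
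contained in the cited theorem.

We replace these arguments by one observation. The forcing term in \eqref{spde}
can be chosen so that the deterministic solution equals $1$ on $I\times J$.
Consequently $u=Z+w$ on $I\times J$, where the Gaussian vector $Z$ does not
depend on $(t,x)$ and is independent of the field $w$. Now $u$ hits $A$ exactly
when $Z$ falls in $A-w(I\times J)$. It remains to estimate the volume of this
set, and this involves only the increments of $w$, which are those of $u$.

In Section \ref{s2}, we prove lower and upper bounds for any continuous field
that splits in this way. Section \ref{s3} gives a condition for a Gaussian
field to split. In Section \ref{s4}, we check this condition for $u$, give a
short direct estimate of the canonical metric, and conclude. No result of
\cite{DS10} is used. The abstract criteria of \cite[Section 2]{DS10} also apply
to fields that do not split, and we do not reprove them.

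Several of the ingredients are classical. Expressing hitting probabilities
through volumes, by randomizing the starting point, is a standard device for
L\'evy processes; see \cite{KX}. The use of Plancherel's theorem for occupation
measures goes back to Berman \cite{B} and Kahane \cite{K}. The closest earlier
argument that we know is that of Dalang, Mueller and Xiao \cite{DMX}, which
follows Talagrand \cite{T} and is used again in \cite{HLX}. There, the field is
regressed locally on one of its values, and polarity of a point is deduced from
the fact that an auxiliary range has volume zero. Here, we choose the regressor
so that the regression coefficient is identically $1$. This gives an exact
formula for every compact target, from which both sides of \eqref{main} follow.

\section{General results on hitting probabilities}\label{s2}

For $\gamma\in\R$, let $K_\gamma(r)$ equal $r^{-\gamma}$ if $\gamma>0$,
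$\log(c_0/r)$ if $\gamma=0$, and $1$ if $\gamma<0$. When working with subsets
of $[-N,N]^d$, we fix any $c_0>2N\sqrt d$. The energy of a probability measure
$\nu$ and the capacity of a Borel set $A$ are
\[
\mathcal E_\gamma(\nu)=\iint K_\gamma(\|z-z'\|)\,\nu(\dd z)\nu(\dd z'),
\qquad
\Capa_\gamma(A)=\sup_{\nu(A)=1}\frac1{\mathcal E_\gamma(\nu)} .
\]
For $\gamma\ge0$, the Hausdorff measure $\mathcal H_\gamma(A)$ is the limit, as
$\varepsilon\downarrow0$, of the infimum of $\sum_i(2r_i)^\gamma$ over all
finite or countable covers of $A$ by balls of radii $r_i\le\varepsilon$. For
$\gamma<0$, we set $\mathcal H_\gamma(A)=\infty$. We write $|D|$ for the
Lebesgue measure of $D$, and $\hat\nu(\eta)=\int e^{i\eta\cdot z}\nu(\dd z)$.
The probability space is complete, so that hitting a Borel set is an event.
The constants $c,C\in\,]0,\infty[$ may vary from line to line, but never depend
on the target set.

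In this section, $Q\subset\R^m$ is a compact box with non-empty interior,
$v=(v(x),\,x\in Q)$ is a continuous $\R^d$-valued random field,
$\delta\in\,]0,1]$, and
\[
\gamma=d-m/\delta .
\]
Both results rest on the following splitting hypothesis.
\begin{itemize}
\item[(S)] There is a random vector $Z$, with a bounded, continuous and
strictly positive density $g$, that is independent of the field
$w=(v(x)-Z,\ x\in Q)$.
\end{itemize}
Let $I\subset Q$ and $A\subset\R^d$ be compact. Then $v(I)$ meets $A$ if and
only if $Z$ belongs to the compact set $A-w(I)=\{z-w(x):z\in A,\ x\in I\}$.
Conditioning on $w$ gives
\begin{equation}\label{key}
P\{v(I)\cap A\ne\emptyset\}=E\Big(\int_{A-w(I)}g(z)\,\dd z\Big).
\end{equation}

We start with the lower bound.

\begin{theorem}\label{lower}
Assume {\rm(S)}. Let $I\subset Q$ be compact with $|I|>0$, and suppose that for
some $a>0$,
\begin{equation}\label{char}
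\big|E\,e^{i\eta\cdot(v(x)-v(y))}\big|
\le\exp\big(-a\|x-y\|^{2\delta}\|\eta\|^2\big),
\qquad x,y\in I,\ \eta\in\R^d.
\end{equation}
Then for each $N>0$ there is $c>0$ such that
$P\{v(I)\cap A\ne\emptyset\}\ge c\,\Capa_\gamma(A)$ for all Borel sets
$A\subset[-N,N]^d$.
\end{theorem}

\begin{proof}
Let $\nu$ be a probability measure on $A$ with finite energy. We must show that
the hitting probability is at least $c/\mathcal E_\gamma(\nu)$. We may assume
that $A$ is compact. Indeed, $A$ has a compact subset of $\nu$-measure at least
$1/2$, and the normalized restriction of $\nu$ to this subset has energy at
most $4\mathcal E_\gamma(\nu)$.

Let $\lambda$ be normalized Lebesgue measure on $I$, and let $\theta$ be the
image of $\nu\otimes\lambda$ under $(z,x)\mapsto z-w(x)$. This is a random
probability measure on $D=A-w(I)$. Set
\[
Y=(2\pi)^{-d}\int_{\R^d}|\hat\theta(\eta)|^2\,\dd\eta .
\]
The increments of $w$ are those of $v$, so \eqref{char} gives
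\[
E|\hat\theta(\eta)|^2\le|\hat\nu(\eta)|^2
\iint\exp\big(-a\|x-y\|^{2\delta}\|\eta\|^2\big)\,\lambda(\dd x)\lambda(\dd y).
\]
For $s>0$, let
\[
p_s(z)=(2\pi)^{-d}\int_{\R^d}e^{i\eta\cdot z-as^2\|\eta\|^2}\dd\eta
=(4\pi as^2)^{-d/2}e^{-\|z\|^2/(4as^2)}.
\]
Integrate the preceding inequality in $\eta$. The diagonal $x=y$ is negligible,
so Fubini's theorem and Lemma \ref{kernel} below yield
\begin{equation}\label{EY}
E(Y)\le\iint\nu(\dd z)\nu(\dd z')\iint\lambda(\dd x)\lambda(\dd y)\,
p_{\|x-y\|^\delta}(z-z')\le C\,\mathcal E_\gamma(\nu).
\end{equation}

In particular, $Y<\infty$ a.s. By Plancherel's theorem, $\theta$ then has a
density $h$ with $\int h^2=Y$, and therefore $1=(\int_Dh)^2\le|D|\,Y$. The
random variable
\[
\kappa=\min\{g(z-w(x)):z\in[-N,N]^d,\ x\in I\}
\]
is strictly positive and does not involve $A$ or $\nu$. By \eqref{key}, the
Cauchy--Schwarz inequality and \eqref{EY},
\[
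P\{v(I)\cap A\ne\emptyset\}\ge E(\kappa|D|)\ge E\Big(\frac\kappa Y\Big)
\ge\frac{(E\sqrt\kappa)^2}{E(Y)}\ge\frac c{\mathcal E_\gamma(\nu)}. \qedhere
\]
\end{proof}

The calculation used in \eqref{EY} is a standard one; compare \cite{BLX} and
\cite[Lemma 2.2]{DS10}.

\begin{lemma}\label{kernel}
For $\|z\|\le2N\sqrt d$, we have
$\iint p_{\|x-y\|^\delta}(z)\,\lambda(\dd x)\lambda(\dd y)\le CK_\gamma(\|z\|)$.
\end{lemma}

\begin{proof}
Let $r=\|z\|$ and $L=\max((\diam I)^\delta,2N\sqrt d)$. Since
$e^{-b^2/(4a)}\le C\min(1,b^{-d})$ for $b>0$, we have
$p_s(z)\le C\max(s,r)^{-d}$. Pass to polar coordinates in $x-y$ and put
$s=\|x-y\|^\delta$. The double integral is then at most a constant times
\[
\int_0^L\max(s,r)^{-d}s^{m/\delta-1}\,\dd s
=\frac\delta m\,r^{-\gamma}+\int_r^Ls^{-\gamma-1}\,\dd s .
\]
This is at most $Cr^{-\gamma}$ if $\gamma>0$, at most $1+\log(L/r)$ if
$\gamma=0$, and at most $C$ if $\gamma<0$. (If $r=0$ and $\gamma\ge0$, there is
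nothing to prove.)
\end{proof}

We turn to the upper bound.

\begin{theorem}\label{upper}
Assume {\rm(S)}, and suppose that for some $q>\max(d,m/\delta)$,
\begin{equation}\label{mom}
E\big(\|v(x)-v(y)\|^q\big)\le C\|x-y\|^{q\delta},\qquad x,y\in Q.
\end{equation}
Then $P\{v(Q)\cap A\ne\emptyset\}\le C\,\mathcal H_\gamma(A)$ for all Borel
sets $A\subset\R^d$.
\end{theorem}

\begin{proof}
We may assume that $\gamma\ge0$. Let $B$ be a closed ball of radius $r\le1$.
Cut each side of $Q$ into $n=\lceil r^{-1/\delta}\rceil$ equal parts. This
produces $n^m$ closed boxes $Q_j$, and we set
$O_j=\diam v(Q_j)=\diam w(Q_j)$.

We bound $O_j$ by Kolmogorov's chaining argument. Let $M_\ell$ be the largest
increment of $v$ between two vertices of a same cell, when each side of $Q_j$
is cut into $2^\ell$ equal parts. There are at most $C2^{\ell m}$ such pairs of
vertices, so \eqref{mom} gives
$\|M_\ell\|_{L^q}\le C2^{\ell m/q}(2^\ell n)^{-\delta}$. By continuity,
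$O_j\le2\sum_{\ell\ge0}M_\ell$. Since $m/q<\delta$, it follows that
$\|O_j\|_{L^q}\le Cn^{-\delta}\le Cr$.

The set $B-w(Q_j)$ has diameter at most $2r+O_j$. Since $g$ is bounded and
$q>d$, formula \eqref{key} gives
\[
P\{v(Q)\cap B\ne\emptyset\}\le C\sum_jE\big((2r+O_j)^d\big)
\le Cn^mr^d\le Cr^\gamma .
\]
Sum this inequality over a cover of $A$ by balls of radii at most $1$, and take
the infimum over such covers.
\end{proof}

\section{Independent translations of Gaussian processes}\label{s3}

For a Gaussian field, hypothesis (S) holds as soon as the constant function $1$
belongs to the Cameron--Martin space of its components. This is the meaning of
condition (b) below.

\begin{proposition}\label{gauss}
Let $v=\sigma(X_1,\dots,X_d)$, where $\sigma$ is invertible and the $X_i$ are
independent, continuous, centered Gaussian fields on $Q$. Suppose that
$E(X_i(x)X_i(y))=\langle f_x,f_y\rangle$ for vectors $f_x$ in a real Hilbert
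space $\mathfrak H$, and that:
\begin{itemize}
\item[\rm(a)] $c\|x-y\|^\delta\le\|f_x-f_y\|_{\mathfrak H}\le C\|x-y\|^\delta$
for all $x,y\in Q$;
\item[\rm(b)] there is $\varphi\in\mathfrak H$ such that
$\langle f_x,\varphi\rangle=1$ for all $x\in Q$.
\end{itemize}
Then $v$ satisfies {\rm(S)}, \eqref{char} for all $x,y\in Q$, and \eqref{mom}
for every $q\ge1$.
\end{proposition}

\begin{proof}
The vector $v(x)-v(y)$ is centered Gaussian with covariance matrix
$\|f_x-f_y\|_{\mathfrak H}^2\,\sigma\sigma^{\mathsf T}$. Hence the two
inequalities in (a) give \eqref{char} and \eqref{mom}, respectively.

After an orthogonal projection, we may assume that $\varphi$ lies in the closed
span of the $f_x$. By (b), $\varphi\neq0$. The map $f_x\mapsto X_i(x)$ extends
to a linear isometry from this span onto the Gaussian space of $X_i$. Let $Z_i$
be the image of $\varphi/\|\varphi\|_{\mathfrak H}^2$. Then
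\[
E\big(Z_iX_i(x)\big)=\|\varphi\|_{\mathfrak H}^{-2}=E(Z_i^2),\qquad x\in Q .
\]
Thus $Z_i$ is orthogonal to the field $X_i-Z_i$, and therefore independent of
it. The pairs $(Z_i,X_i)$, $i=1,\dots,d$, are independent, so the non-degenerate
Gaussian vector $Z=\sigma(Z_1,\dots,Z_d)$ is independent of $v-Z$.
\end{proof}

\section{Hitting probabilities for the stochastic wave equation}\label{s4}

Fix $0<t_0<T$ and $M>0$, and set
\[
Q=[t_0,T]\times[-M,M]^k,\qquad\delta=\frac{2-\beta}2\in\,]0,1[ .
\]
Let $\mathfrak H$ be the space of complex functions in
$L^2([0,T]\times\R^k,\dd r\,\mu(\dd\xi))$, with the real inner product
$\langle f,\varphi\rangle=\operatorname{Re}\iint f\overline\varphi\,\dd r\,\dd\mu$.
The functions $f_{t,x}$ of \eqref{cov} belong to $\mathfrak H$, because
$|f_{t,x}|\le\min(T,\|\xi\|^{-1})$ and $0<\beta<2$. The covariance of $X$ is
$\langle f_{t,x},f_{s,y}\rangle$. Throughout, we write $\rho=\|\xi\|$.

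We first check condition (a). This estimate is \cite[Proposition 4.1]{DS10}.
For the lower bound, we begin as Lee and Xiao do in
\cite[Proposition 2.1]{LX}, by keeping only early times and writing the sines
as exponentials. The elementary inequality \eqref{orth} then takes the place of
their test function argument.

\begin{proposition}\label{metric}
For $(t,x),(s,y)\in Q$ and $\ell=|t-s|+\|x-y\|$,
\[
c\,\ell^{2\delta}\le\|f_{t,x}-f_{s,y}\|_{\mathfrak H}^2\le C\,\ell^{2\delta}.
\]
\end{proposition}

\begin{proof}
We may assume that $t\ge s$ and $\ell>0$. With
$\Phi=\rho\,(f_{t,x}-f_{s,y})$,
\begin{equation}\label{norm}
\|f_{t,x}-f_{s,y}\|_{\mathfrak H}^2
=\int_{\R^k}\frac{\dd\xi}{\rho^{k+2\delta}}\int_0^T|\Phi(r,\xi)|^2\,\dd r .
\end{equation}
The functions $x\mapsto e^{i\xi\cdot x}$ and $t\mapsto\sin((t-r)^+\rho)$ are
bounded by $1$ and $\rho$-Lipschitz, so $|\Phi|\le\min(2,\rho\ell)$. Since
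$0<\delta<1$, the change of variables $\xi\to\xi/\ell$ gives the upper bound.

For $r\le t_0$, we have $2i\Phi=a_+e^{-ir\rho}-a_-e^{ir\rho}$, where
$a_\pm=e^{i(\xi\cdot x\pm t\rho)}-e^{i(\xi\cdot y\pm s\rho)}$ does not depend
on $r$. Because $|\int_0^{t_0}e^{2ir\rho}\dd r|\le1/\rho$, we obtain for
$\rho\ge2/t_0$
\begin{equation}\label{orth}
4\int_0^{t_0}|\Phi|^2\,\dd r
\ge t_0\big(|a_+|^2+|a_-|^2\big)-\frac2\rho|a_+||a_-|
\ge\frac{t_0}2|a_+|^2 .
\end{equation}
Write $\xi=\rho\omega$ with $\|\omega\|=1$. Then $|a_+|=|e^{i\rho\alpha}-1|$,
where $\alpha=t-s+\omega\cdot(x-y)$. On the set
$\{\omega:\omega\cdot(x-y)\ge\frac12\|x-y\|\}$, we have
$\ell/2\le\alpha\le\ell$. The surface measure of this set is at least a
positive constant depending only on $k$ (for $k=1$, use counting measure on
$\{-1,1\}$). Let $L$ be the largest value of $\ell$ on $Q\times Q$. For
$\omega$ in this set, the substitution $\tau=\rho\alpha$ gives
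\[
\int_{2/t_0}^\infty\frac{|e^{i\rho\alpha}-1|^2}{\rho^{1+2\delta}}\,\dd\rho
\ge\Big(\frac\ell2\Big)^{2\delta}
\int_{2L/t_0}^\infty\frac{|e^{i\tau}-1|^2}{\tau^{1+2\delta}}\,\dd\tau
=c\,\ell^{2\delta}.
\]
Integrating in $\omega$ and using \eqref{norm} and \eqref{orth}, we obtain the
lower bound.
\end{proof}

By the upper bound and Kolmogorov's continuity theorem, $u$ has a continuous
version on $Q$, and this is the version we use. To check condition (b), we
apply the wave operator to a smooth function that equals $1$ on $Q$ and has
zero initial data.

\begin{proposition}\label{const}
There is $\varphi\in\mathfrak H$ such that $\langle f_{t,x},\varphi\rangle=1$
for all $(t,x)\in Q$.
\end{proposition}

\begin{proof}
Choose a smooth real function $\chi$ on $[0,T]$ with $\chi(0)=\chi'(0)=0$ and
$\chi=1$ on $[t_0,T]$. Choose $\psi\in C_0^\infty(\R^k)$ with $\psi=1$ on
$[-M,M]^k$, and write $\psi(x)=\int e^{i\xi\cdot x}h(\xi)\,\dd\xi$, where $h$
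is a Schwartz function. Set
\[
\varphi(r,\xi)=\big(\chi''(r)+\rho^2\chi(r)\big)\,\rho^{k-\beta}\,
\overline{h(\xi)} .
\]
Then $\varphi\in\mathfrak H$, since $|\varphi|^2\rho^{\beta-k}$ is bounded and
rapidly decreasing in $\xi$, uniformly in $r$. Two integrations by parts give
\[
\int_0^t\frac{\sin((t-r)\rho)}\rho\big(\chi''(r)+\rho^2\chi(r)\big)\,\dd r
=\chi(t).
\]
Therefore, for $(t,x)\in Q$,
\[
\langle f_{t,x},\varphi\rangle
=\chi(t)\operatorname{Re}\int_{\R^k}e^{i\xi\cdot x}h(\xi)\,\dd\xi
=\chi(t)\psi(x)=1. \qedhere
\]
\end{proof}

We can now prove Theorems 4.4 and 4.5 of \cite{DS10}, which we state together.

\begin{theorem}\label{wave}
Let $u$ be the solution of \eqref{spde}, with $\beta\in\,]0,2\wedge k[$. Let
$I\subset[t_0,T]$ and $J\subset\R^k$ be compact sets of positive Lebesgue
measure, and fix $t\in I$ and $x\in J$. Let $(\Theta,m)$ be one of the pairs
\[
(I\times J,\ k+1),\qquad(\{t\}\times J,\ k),\qquad(I\times\{x\},\ 1).
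\]
\begin{itemize}
\item[\rm(1)] For each $N>0$, there is $c>0$ such that for all Borel sets
$A\subset[-N,N]^d$,
\[
P\{u(\Theta)\cap A\ne\emptyset\}\ge c\,\Capa_{d-2m/(2-\beta)}(A).
\]
\item[\rm(2)] There is $C<\infty$ such that for all Borel sets $A\subset\R^d$,
\[
P\{u(\Theta)\cap A\ne\emptyset\}\le C\,\mathcal H_{d-2m/(2-\beta)}(A).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Choose $M$ so that $J\subset[-M,M]^k$. By Propositions \ref{metric} and
\ref{const}, conditions (a) and (b) of Proposition \ref{gauss} hold for $u$ on
$Q$. They then also hold for $u(t,\cdot)$ on $[-M,M]^k$ and for $u(\cdot,x)$ on
$[t_0,T]$. These three boxes have dimensions $k+1$, $k$ and $1$, and
$m/\delta=2m/(2-\beta)$. Statement (1) now follows from Theorem \ref{lower},
and statement (2) from Theorem \ref{upper}.
\end{proof}

\begin{remark}
The proof applies without change to $k=\beta=1$, which is the case of
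space--time white noise. As in \cite{DS10}, the bounds do not decide whether
points are polar when $d=2(k+1)/(2-\beta)$. For $\beta\ge1$, this is settled in
\cite{DMX}.
\end{remark}

\end{document}
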